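\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,natbib}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Duality and the Donoho--Tanner phase transition]{Duality and the Donoho--Tanner Phase Transition for Independent Columns with Dependent Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the weak Donoho--Tanner phase transition of $\ell_1$ minimization is universal for random matrices with independent, centered and isotropic columns, under two conditions: the one-dimensional marginals have a bounded moment of order $p>4$, and the norms of orthogonal projections concentrate. No independence or symmetry is needed inside a column. The result covers all isotropic log-concave laws, polynomial features and $8$-wise independent signs. We treat recovery as a projection problem over signed measures and analyze the Lagrange multiplier by a martingale argument. Wendel's threshold $n=2d$, above which the convex hull of a sample contains the mean, follows for the same class. This gives the sharp number of random points needed to support a $k$-wise independent distribution.
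\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notation}

\noindent Sparse recovery and positive quadrature both ask for weights on given points $X_1,\ldots,X_n\in\R^d$ that satisfy linear constraints
\[
Aw=\sum_{i=1}^n w_iX_i=y,\qquad A:=[X_1,\ldots,X_n].
\]
We take the points to be independent and random, with $d/n\to\delta\in(0,1)$, and consider two questions.

\smallskip
\textit{Problem 1}: Let $x\in\R^n$ have about $\rho n$ nonzero coordinates. For which $(\delta,\rho)$ is $x$ the unique minimizer of $\|w\|_1$ subject to $Aw=Ax$?

\textit{Problem 2}: For centered points, for which $\delta$ does the convex hull of $X_1,\ldots,X_n$ contain the origin?
\smallskip

\noindent For Gaussian points, Problem 1 has a sharp threshold, found by \citet{Do06} and, for nonnegative vectors, by \citet{DT05}; see also \citet{ALMT14}. The threshold also decides whether a typical set of $\rho n$ points spans a face of the associated random polytope. \citet{DT09} observed the same curve in experiments with many other matrices, and raised the problem of determining its universality class. \citet{BLM15} proved universality for a class of matrices with independent sub-Gaussian entries. \citet{OT18} proved it for independent symmetric entries with a bounded moment of order $p>4$.

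In the geometric setting the points are independent but their coordinates are not; uniform points in a convex body are the basic example. Here the available results locate the transition only up to constant factors. They are due to \citet{ALPT11} for log-concave points and to \citet{GLPT17} for heavy tails. Other universality results concern different situations. \citet{ASH19} study independent measurement vectors, that is, rows of $A$. \citet{HL23} treat a random features model. \citet{MS22} assume a central limit theorem for $t^\top X_i$, uniformly over a set of parameters $t$. For a general log-concave law no such set is known in advance to contain the optimizer.

For symmetric laws in general position, \citet{We62} solved Problem 2 exactly, and the threshold is $n=2d$. \citet{WW01} showed that no absolutely continuous law does better. In the other direction, \citet{HLO23a,HLO23b} showed that $n=Cd$ points suffice for log-concave laws and for polynomial features, with constants larger than $2$. The polynomial case contains a question studied by \citet{AH11}: how many random points of $\{1,\ldots,q\}^m$ are needed to support a balanced $k$-wise independent distribution? They placed the answer between $cm^k$ and $Cm^k\log m$, and removed the logarithm for $k\le2$.\\

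\noindent This paper solves both problems for independent columns with dependent entries, under Assumption \ref{A1} below. To our knowledge the following results are new.
\begin{enumerate}
\item[1)] The Donoho--Tanner curves, for signed and for nonnegative vectors, are the exact thresholds for every ensemble satisfying Assumption \ref{A1}. This includes every isotropic log-concave law.
\item[2)] Wendel's threshold holds for the same ensembles, without symmetry.
\item[3)] The threshold in the problem of Austrin and H{\aa}stad is $2\sum_{j=1}^k\binom mj(q-1)^j$, for all fixed $k$ and $q$.
\item[4)] The value of a ridge-penalized convex M-estimation problem with deterministic losses is universal, with no central limit theorem assumed.
\end{enumerate}

\noindent Our starting point is the method of \citet{BK12}. They project the empirical measure onto a set of \emph{signed} measures defined by linear constraints. They then use the convex conjugate to turn the projection into an unconstrained M-estimation problem, whose asymptotics they study with the number of constraints fixed. We use the same passage with $d$ proportional to $n$. The dual objective is then a sum over independent columns, so that the multiplier $\widehat t$ is a function of $n$ independent vectors, each with little influence. The main new step is to expand $\widehat t$ as a martingale. This shows that $\widehat t^{\,\top}X$, for a fresh point $X$, is the sum of $(\E\widehat t\,)^\top X$ and an independent Gaussian variable. Monotonicity then forces $\E\widehat t\to0$.

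A decomposition of this form appears for factor models in \citet{ML25}, and for concentrated designs, within a partly heuristic analysis, in \citet{YLTL26}. We also borrow the leave-one-out expansion of \citet{EK18}, Lindeberg replacement as used by \citet{KM11}, approximate dual certificates as in \citet{CP11}, and the small-ball method of \citet{KoM15}.\\

\noindent Section 2 puts the two problems in a common form, and Section 3 gives the dual representation. Section 4 states the results and Section 5 discusses their limits. The proofs are collected in the Appendix.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $w_S$ for the restriction of $w$ to $S$. The variable $Z$ is standard normal, and $G$ is a $d\times n$ matrix of independent standard normal entries. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one.

\section{Recovery under interval constraints}

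\noindent Fix finitely many nonempty closed intervals $J_\ell\neq\R$, at least one of which does not contain $0$. Single points are allowed. For each $n$, let $I_1,\ldots,I_n$ be a deterministic list of these intervals, in which the proportion of $J_\ell$ tends to $\pi_\ell>0$. Define
\[
I:=I_1\times\cdots\times I_n,\qquad h(w):=\sup_{u\in I}u^\top w,
\]
and
\begin{equation}\label{Delta}
\Delta(\tau):=\sum_\ell\pi_\ell\,\E\dist^2(Z,\tau J_\ell),\qquad \Delta_*:=\inf_{\tau>0}\Delta(\tau).
\end{equation}
When $I$ is the subdifferential at $x$ of a polyhedral convex function, $h$ is its directional derivative at $x$. Hence $x$ is the unique minimizer on $\{w:Aw=Ax\}$ if $h>0$ on $\ker A\setminus\{0\}$. It is not a minimizer if $h$ takes a negative value on $\ker A$.

Table \ref{tab} lists the cases of interest. In its first two lines, $x\ge0$ has a proportion $\rho\in(0,1)$ of nonzero coordinates, and
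\begin{align*}
\delta_\pm(\rho)&:=\inf_{\tau>0}\big\{\rho(1+\tau^2)+(1-\rho)\,\E(|Z|-\tau)_+^2\big\},\\
\delta_+(\rho)&:=\inf_{\tau>0}\big\{\rho(1+\tau^2)+(1-\rho)\,\E(Z-\tau)_+^2\big\}.
\end{align*}
These are the weak Donoho--Tanner curves, in the variational form used by \citet{ALMT14}.

\begin{table}[h]
\caption{Intervals and thresholds for three problems.}\label{tab}
\begin{tabular}{|l||l|l|}
\hline
Problem & $I_i$ & $\Delta_*$\\
\hline\hline
$\min\|w\|_1$ & $\{1\}$ if $x_i>0$, \ $[-1,1]$ otherwise & $\delta_\pm(\rho)$\\
\hline
$\min\|w\|_1$ with $w\ge0$ & $\{1\}$ if $x_i>0$, \ $(-\infty,1]$ otherwise & $\delta_+(\rho)$\\
\hline
Origin in the convex hull & $(-\infty,-1]$ & $1/2$\\
\hline
\end{tabular}
\end{table}

\section{Dual representation of the penalized projection}

\noindent Identify $w\in\R^n$ with the signed measure $n^{-1}\sum_iw_i\delta_{X_i}$, whose first moment is $Aw/n$. Let $\psi_1,\ldots,\psi_n$ be differentiable convex functions on $\R$, with conjugates $\varphi_i$. We measure the cost of $w$ by $n^{-1}\sum_i\varphi_i(w_i)$ and replace the constraint $Aw=0$ by a quadratic penalty. For $\lambda>0$, set
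\begin{equation}\label{F}
F(t):=\sum_{i=1}^n\psi_i(t^\top X_i)+\frac{\lambda n}{2}|t|^2,\qquad V(A):=\frac1n\min_{t\in\R^d}F(t),
\end{equation}
and let $\widehat t$ be the minimizer. The next statement is a penalized version of the duality used by \citet{BK12}.

\begin{proposition}\label{dual}
We have
\[
\min_{w\in\R^n}\Big\{\frac1n\sum_{i=1}^n\varphi_i(w_i)+\frac1{2\lambda}\Big|\frac{Aw}{n}\Big|^2\Big\}=-V(A).
\]
The minimum is attained at the weights $\psi_i'(\widehat t^{\,\top}X_i)$, and
\begin{equation}\label{foc}
\lambda n\,\widehat t=-\sum_{i=1}^n\psi_i'(\widehat t^{\,\top}X_i)X_i .
\end{equation}
\end{proposition}

\begin{remark}
If $\psi_i=\frac12\dist^2(\cdot,I_i)$, then $\sum_i\varphi_i(w_i)=h(w)+\frac12|w|^2$. The primal cost is thus the directional derivative of Section 2 plus a $\chi^2$-type divergence. The dual value measures how nearly the system $A^\top t\in I$ can be solved.
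\end{remark}

\section{Asymptotic properties of the dual value and of recovery}

\subsection{Universality of the dual value}
The laws of the $X_i$ may depend on $n$ and on $i$.

\begin{assumption}\label{A1}
a) $d/n\to\delta\in(0,1)$, and $X_1,\ldots,X_n$ are independent, centered and have identity covariance; b) there are $p>4$ and $K<\infty$ such that $\E|v^\top X_i|^p\le K^p$ for all $n$, $i$ and all unit vectors $v$; c) for every $\varepsilon>0$,
\[
\max_i\,\sup_\Pi\,\PP\big(\big||\Pi X_i|^2-\rank\Pi\big|>\varepsilon n\big)=o(1/n),
\]
where $\Pi$ ranges over the orthogonal projections of $\R^d$.
\end{assumption}

\begin{remark}
A common nonsingular covariance can be removed by a linear map, which leaves $\ker A$ unchanged. With $o(1)$ in place of $o(1/n)$, condition c) is the usual hypothesis for the Marchenko--Pastur law; see \citet{BZ08} and \citet{Ya16}. The proof of Theorem \ref{univ} uses only this weaker form.
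\end{remark}

\begin{theorem}\label{univ}
Let Assumption \ref{A1} hold and fix $\lambda,L>0$. Let $\psi_1,\ldots,\psi_n$ be deterministic convex functions with $L$-Lipschitz derivatives, such that $\psi_i\ge-L$ and $\psi_i(0)\le L$. Then $V(A)-V(G)\to0$ in probability.
\end{theorem}

\subsection{The phase transition}

\begin{theorem}\label{main}
Let Assumption \ref{A1} hold, and let $I$, $h$ and $\Delta_*$ be as in Section 2.
\begin{enumerate}
\item[1)] If $\delta>\Delta_*$, then w.h.p.\ $h(w)>0$ for every nonzero $w\in\ker A$.
\item[2)] If $\delta<\Delta_*$, then w.h.p.\ the system $A^\top t\in I$ has no solution, and $h(w)<0$ for some $w\in\ker A$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{DT}
Let Assumption \ref{A1} hold. Let $x\in\R^n$ be deterministic, with a proportion of nonzero coordinates tending to $\rho\in(0,1)$.
\begin{enumerate}
\item[1)] W.h.p., $x$ is the unique minimizer of $\|w\|_1$ subject to $Aw=Ax$ if $\delta>\delta_\pm(\rho)$, and is not a minimizer if $\delta<\delta_\pm(\rho)$.
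\item[2)] If $x\ge0$ and the constraint $w\ge0$ is added, the same holds with $\delta_+(\rho)$.
\item[3)] W.h.p., the convex hull of $X_1,\ldots,X_n$ contains the origin if $\delta<1/2$, and does not if $\delta>1/2$.
\end{enumerate}
\end{corollary}

\begin{remark}
Condition c) cannot be dropped. Multiply the columns of $G$ by i.i.d.\ variables $\xi_i$, independent of $G$, which take two positive values and have $\E\xi_i^2=1$. Conditions a) and b) hold. Given the $\xi_i$, Problem 1 is the Gaussian problem with intervals $I_i/\xi_i$. Its threshold is $\inf_\tau\E\Delta(\tau/\xi_1)$, with $\Delta$ taken from the first line of Table \ref{tab}. This exceeds $\delta_\pm(\rho)$, because $\Delta$ has a unique minimizer and that minimizer is positive.

Nor can $o(1/n)$ be weakened to $O(1/n)$. Set each column of $G$ to zero independently with probability $1/n$, and rescale. With probability tending to $1-e^{-\rho}$, a column in the support of $x$ vanishes and recovery fails.
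\end{remark}

\subsection{Ensembles satisfying the assumption}
Fix $q\ge2$ and $k\ge1$. Let $\chi_0=1,\chi_1,\ldots,\chi_{q-1}$ be a real orthonormal basis for the uniform law on $\{1,\ldots,q\}$. For $y\in\{1,\ldots,q\}^m$, let $\phi(y)$ be the vector of all products $\prod_{j=1}^m\chi_{a_j}(y_j)$ in which between $1$ and $k$ of the $a_j$ are nonzero. Its dimension is
\[
D:=\sum_{j=1}^k\binom mj(q-1)^j .
\]

\begin{proposition}\label{examples}
Given a), conditions b) and c) of Assumption \ref{A1} hold in each of the following cases:
\begin{enumerate}
\item[1)] each $X_i$ is log-concave;
\item[2)] each $X_i$ has independent coordinates, with uniformly bounded moments of some order $p>4$;
\item[3)] the coordinates of each $X_i$ are $8$-wise independent signs;
\item[4)] $X_i=\phi(Y_i)$, with $Y_i$ uniform on $\{1,\ldots,q\}^m$ and $d=D$.
\end{enumerate}
\end{proposition}

\noindent A law on $\{1,\ldots,q\}^m$ is \emph{balanced $k$-wise independent} if any $k$ coordinates are jointly uniform.

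\begin{corollary}\label{kwise}
Fix $q$, $k$ and $\varepsilon>0$, and draw $n$ independent uniform points of $\{1,\ldots,q\}^m$. As $m\to\infty$, the probability that they support a balanced $k$-wise independent law tends to one if $n\ge(2+\varepsilon)D$, and to zero if $n\le(2-\varepsilon)D$. For pairwise independent bits the threshold is $n\sim m^2$.
\end{corollary}

\section{Concluding remarks and possible developments}

\noindent For independent columns, bounded moments and concentration of projections are enough to place an ensemble in the Gaussian universality class. This does not determine the whole class. Partial Fourier and Hadamard matrices have dependent columns and are not covered. Our results concern a fixed vector $x$, and say nothing about the strong threshold for recovering all sparse vectors at once. We also do not obtain the width of the transition. Finally, the martingale argument uses centering only to show that $\E\widehat t\to0$. It may therefore help in models where this mean persists and universality fails.

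\section{Appendix}

\noindent After enlarging $K$, standard Gaussian vectors satisfy b) and c). Call a random vector \emph{admissible} if it is standard Gaussian or has the law of one of the $X_i$. Uniformly over admissible $X$,
\begin{equation}\label{Q}
\E|X|^p\le K^pd^{p/2},\qquad \sup_{B=B^\top,\ \|B\|\le1}\E\big|X^\top BX-\tr B\big|=o(n).
\end{equation}
The first bound is Minkowski's inequality. For projections, the second follows from the first and c). It extends to all $B$, since the positive and negative parts of $B$ are averages of projections.

We use the Efron--Stein, bounded differences, symmetrization and contraction inequalities as in \citet{BLM13}. Positive constants $C$ and $c$ do not depend on $n$ and may change from line to line.\\

\noindent\textbf{Proof of Proposition \ref{dual}.}
Equation \eqref{foc} says that $\nabla F(\widehat t\,)=0$. For all $w$ and $t$,
\[
\varphi_i(w_i)+\psi_i(t^\top X_i)\ge w_i\,t^\top X_i,\qquad
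\frac1{2\lambda}\Big|\frac{Aw}n\Big|^2+\frac\lambda2|t|^2\ge-\frac{t^\top Aw}n .
\]
Average the first inequality over $i$ and add the second. The primal objective is therefore at least $-F(t)/n$. By \eqref{foc}, all these inequalities are equalities at $t=\widehat t$ and $w_i=\psi_i'(\widehat t^{\,\top}X_i)$.\qed\\

\noindent\textbf{Proof of Theorem \ref{univ}.}
Adding a constant, we may assume $\psi_i\ge0$. Convolution with a smooth even density supported on $[-\varepsilon,\varepsilon]$ changes $\psi_i$, and hence $V$, by at most $L\varepsilon^2/2$. After enlarging $L$, it is thus enough to treat the class $\Psi$ of $C^3$ functions with
\[
\psi\ge0,\qquad\psi(0)\le L,\qquad0\le\psi''\le L,\qquad|\psi'''|\le L .
\]
This class is stable under multiplication by numbers in $[0,1]$, and its members satisfy
\begin{equation}\label{growth}
\psi'(u)^2\le2L\psi(u)\le C(1+u^2).
\end{equation}
A \emph{configuration} is a choice of $n$ functions in $\Psi$ and $n$ independent admissible vectors, again written $X_1,\ldots,X_n$. All estimates below are uniform over configurations and indices. Comparing $F(\widehat t\,)$ with $F(0)$ gives $|\widehat t\,|^2\le2L/\lambda$.

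\smallskip
\noindent\emph{Step 1: removing one column.}
Let $F_i$ be $F$ with $\psi_i$ replaced by $0$, and let $t_i$ be its minimizer. Put
\[
R_i:=\big(\nabla^2F_i(t_i)\big)^{-1},\quad z_i:=t_i^\top X_i,\quad\kappa_i:=\tr R_i,\quad q_i:=X_i^\top R_iX_i .
\]
The pair $(t_i,R_i)$ is independent of $X_i$. Also $\|R_i\|\le1/(\lambda n)$, $\kappa_i\le C$ and $\E|z_i|^p\le C$.

For $\kappa\ge0$, let $u_i(z,\kappa)$ be the unique solution $u$ of $u+\kappa\psi_i'(u)=z$, and set $\omega_i(z,\kappa):=\psi_i'(u_i(z,\kappa))$. Convexity and implicit differentiation give
\begin{equation}\label{prox}
\psi_i(u_i)\le\psi_i(z),\quad|\omega_i|\le|\psi_i'(z)|,\quad0\le\partial_zu_i\le1,\quad|\partial_\kappa u_i|\le|\omega_i| .
\end{equation}
In particular, $\omega_i$ is nondecreasing and $L$-Lipschitz in $z$.

Let $w_i:=\omega_i(z_i,q_i)$ and $\widetilde t:=t_i-w_iR_iX_i$. Then $\widetilde t^{\,\top}X_i=u_i(z_i,q_i)$, so that
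\[
\nabla F(\widetilde t\,)=\nabla F_i(\widetilde t\,)-\nabla F_i(t_i)-\nabla^2F_i(t_i)(\widetilde t-t_i)=\sum_{j\ne i}e_jX_j,
\]
with $|e_j|\le\frac L2w_i^2(X_j^\top R_iX_i)^2$. We have $w_i=O_P(1)$, and
\[
\E\|A\|^4\le\sum_{j,l}\E(X_j^\top X_l)^2\le Cn^3,\qquad
\E\sum_{j\ne i}(X_j^\top R_iX_i)^4\le K^4\sum_{j\neq i}\E|R_iX_j|^4\le\frac Cn .
\]
Since $F$ is $\lambda n$-strongly convex,
\begin{equation}\label{inprob}
|\widehat t-\widetilde t\,|\le\frac{\|A\|\,|e|}{\lambda n}=O_P(n^{-3/4}).
\end{equation}
Strong convexity also gives $|\widehat t-t_i|\le|\psi_i'(z_i)||X_i|/(\lambda n)$, and the same bound holds for $|\widetilde t-t_i|$. Hence $\sqrt n|\widehat t-t_i|$ and $\sqrt n|w_iR_iX_i|$ are bounded in $L^{p/2}$. As $p/2>2$, \eqref{inprob} yields
\begin{equation}\label{loo}
\E|\widehat t-t_i+w_iR_iX_i|^2=o(1/n),\qquad\E|\widehat t-t_i|^2\le C/n .
\end{equation}
By \eqref{Q}, $q_i-\kappa_i=o_P(1)$. Together with \eqref{prox} and \eqref{inprob}, this gives
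\begin{equation}\label{fit}
\widehat t^{\,\top}X_i=u_i(z_i,\kappa_i)+o_P(1).
\end{equation}
Finally, $F(\widehat t\,)\le F(t_i)$ and $F_i(\widehat t\,)\ge F_i(t_i)$. Therefore
\begin{equation}\label{mono}
0\le\psi_i(\widehat t^{\,\top}X_i)\le\min F-\min F_i\le\psi_i(z_i).
\end{equation}

\smallskip
\noindent\emph{Step 2: a central limit theorem at a fresh point.}
Put $\bar t:=\E\widehat t$. Let $X$ be admissible, with $X$, $Z$ and the sample independent. Write $\E_X$ and $\E_{X,Z}$ for expectations given the sample. Fix a constant $C'$, and let $\mathcal F$ be the class of $C^1$ functions on $\R^2$ with $|f(0)|\le C'$ and $|\nabla f(y)|\le C'(1+|y|)$. We claim that there is a function $s\in[0,C]$ of the sample, not depending on the law of $X$, such that
\begin{equation}\label{clt}
\E\sup_{f\in\mathcal F}\Big|\E_Xf\big(\widehat t^{\,\top}X,\bar t^{\,\top}X\big)-\E_{X,Z}f\big(\bar t^{\,\top}X+\sqrt sZ,\bar t^{\,\top}X\big)\Big|\to0 .
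\end{equation}

Let $\E_j$ denote expectation given $X_1,\ldots,X_j$. Since $t_j$ does not depend on $X_j$,
\[
\widehat t-\bar t=\sum_{j=1}^n(\E_j-\E_{j-1})(\widehat t-t_j).
\]
Let $\widetilde w_j$ be $w_j$ clipped to $[-n^{1/8},n^{1/8}]$, and define
\[
D_j:=-(\E_j-\E_{j-1})[\widetilde w_jR_jX_j],\qquad M_j:=D_1+\cdots+D_j .
\]
As $\PP(w_j\ne\widetilde w_j)\to0$, the $L^{p/2}$ bound of Step 1 gives $\E|(w_j-\widetilde w_j)R_jX_j|^2=o(1/n)$. By \eqref{loo} and the orthogonality of martingale differences,
\begin{equation}\label{mart}
\E|\widehat t-\bar t-M_n|^2\to0 .
\end{equation}
The clipping gives $\E|D_j|^4\le Cn^{-3/2}$.

Let $\Gamma_j:=\E_{j-1}D_jD_j^\top$. For a unit vector $v$,
\[
v^\top\Gamma_jv\le C\,\E_{j-1}\big[(1+z_j^2)(v^\top R_jX_j)^2\big]\le Cn^{-2}.
\]
For the last bound, integrate first over $X_j$, using the Cauchy--Schwarz inequality and b). Thus $\|\Gamma_j\|\le Cn^{-2}$ and $\sigma_j^2:=\tr\Gamma_j\le C/n$. Set $s_j:=\sigma_1^2+\cdots+\sigma_j^2$ and $s:=s_n$.

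Fix $a,b\in\R$, on which constants may now depend, and put
\[
\xi_j:=\exp\big(\ii aM_j^\top X+\ii b\,\bar t^{\,\top}X+a^2s_j/2\big).
\]
Then $|\xi_j|\le C$. Taylor's formula gives $\E_X(\xi_j-\xi_{j-1})=U_j+U_j'+U_j''+\zeta_j$, where
\begin{align*}
U_j&:=\ii a\,D_j^\top\E_X[\xi_{j-1}X],\\
U_j'&:=-\tfrac{a^2}2\,\E_X\big[\xi_{j-1}\big((D_j^\top X)^2-X^\top\Gamma_jX\big)\big],\\
U_j''&:=-\tfrac{a^2}2\,\E_X\big[\xi_{j-1}\big(X^\top\Gamma_jX-\tr\Gamma_j\big)\big],
\end{align*}
and
\[
\E|\zeta_j|\le C\,\E\big[|D_j^\top X|^3+\sigma_j^2|D_j^\top X|+\sigma_j^4\big]\le Cn^{-9/8}.
\]
Both $U_j$ and $U_j'$ are martingale differences. Bessel's inequality gives $|\E_X[\xi_{j-1}X]|\le C$, so $\E|U_j|^2\le Cn^{-2}$. Also $\E|U_j'|^2\le C\,\E|D_j|^4\le Cn^{-3/2}$. By \eqref{Q} and the bound on $\|\Gamma_j\|$, we have $\E|U_j''|=o(1/n)$. Summing over $j$ gives $\E|\E_X(\xi_n-\xi_0)|\to0$. With \eqref{mart}, this shows that
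\[
\E\Big|\E_Xe^{\ii a(\widehat t-\bar t)^\top X+\ii b\bar t^{\,\top}X}-e^{-a^2s/2}\,\E_Xe^{\ii b\bar t^{\,\top}X}\Big|\to0 .
\]

So the characteristic functions of the two conditional laws in \eqref{clt} are close at each fixed point. Both laws have fourth moments bounded by a constant. The set of all laws with this bound is weakly compact, and $\sup_{f\in\mathcal F}|\int f\,d\nu-\int f\,d\nu'|$ is a bounded continuous function of pairs $(\nu,\nu')$ from this set. By compactness, it is less than any given $\varepsilon$ once the characteristic functions are close enough at a suitable finite set of points. This proves \eqref{clt}.

\smallskip
\noindent\emph{Step 3: the mean vanishes.}
By \eqref{foc},
\[
\lambda|\bar t\,|^2=-\frac1n\sum_{i=1}^n\E\big[\psi_i'(\widehat t^{\,\top}X_i)\,\bar t^{\,\top}X_i\big].
\]
By \eqref{growth}, \eqref{prox}, \eqref{fit} and \eqref{mono}, we have $\psi_i'(\widehat t^{\,\top}X_i)-\omega_i(z_i,\kappa_i)\to0$ in $L^2$. By \eqref{loo}, $\bar t_i:=\E t_i$ satisfies $|\bar t-\bar t_i|\to0$. The $i$-th expectation is therefore
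\[
\E\big[\omega_i(t_i^\top X,\kappa_i)\,\bar t_i^{\,\top}X\big]+o(1),
\]
where $X$ is a fresh copy of $X_i$. Apply \eqref{clt} to the configuration in which $\psi_i$ is replaced by $0$, with $f(y_1,y_2)=\omega_i(y_1,\kappa_i)y_2$. The last display equals
\[
\E\big[\omega_i(\bar t_i^{\,\top}X+\sqrt sZ,\kappa_i)\,\bar t_i^{\,\top}X\big]+o(1),
\]
where $s$ belongs to that configuration. Given the sample and $Z$, this expectation is the covariance of the centered variable $\bar t_i^{\,\top}X$ with a nondecreasing function of it. It is therefore nonnegative. Hence $|\bar t\,|\to0$, uniformly over configurations.

\smallskip
\noindent\emph{Step 4: replacing the columns.}
For $r\in(0,1]$, let $\widehat t_r$ and $u_{i,r}$ be the versions of $\widehat t$ and $u_i$ obtained with $r\psi_i$ in place of $\psi_i$. Differentiating the minimum value in $r$ gives
\[
\min F-\min F_i=\int_0^1\psi_i(\widehat t_r^{\,\top}X_i)\,dr .
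\]
By \eqref{mono} and \eqref{prox}, both $\psi_i(\widehat t_r^{\,\top}X_i)$ and $\psi_i(u_{i,r}(z_i,\kappa_i))$ lie in $[0,\psi_i(z_i)]$. By \eqref{fit}, their difference tends to zero in $L^1$, uniformly in $r$. Put $H_i(z,\kappa):=\int_0^1\psi_i(u_{i,r}(z,\kappa))\,dr$. By \eqref{growth} and \eqref{prox}, $H_i(\cdot,\kappa)$ defines an element of $\mathcal F$ for a suitable $C'$. Steps 2 and 3, applied with $\psi_i$ replaced by $0$, now give
\[
\E\min F=\E\min F_i+\E H_i(z_i,\kappa_i)+o(1)=\E\min F_i+\E H_i(\sqrt sZ,\kappa_i)+o(1).
\]
The two expectations on the right do not depend on the law of $X_i$. Replacing one column by a Gaussian vector thus changes $\E\min F$ by $o(1)$. After $n$ replacements we obtain $\E V(A)-\E V(G)\to0$. By \eqref{mono} and the Efron--Stein inequality, the variance of $\min F$ is at most $\sum_i\E\psi_i(z_i)^2\le Cn$ in every configuration. The theorem follows.\qed\\

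\noindent To pass from approximate to exact solutions we use two published results.

\smallskip
\noindent\textbf{Fact A} \citep{Go88}. \emph{Let $T$ be a closed subset of the unit sphere of $\R^n$. Let $G'$ be a $k\times n$ standard Gaussian matrix and $g$ a standard Gaussian vector in $\R^n$. For $x>0$, with probability at least $1-e^{-x^2/2}$,}
\[
\inf_{w\in T}|G'w|\ge\sqrt{k-1}-\E\sup_{w\in T}g^\top w-x .
\]

\noindent\textbf{Fact B} (asymptotic form of \citealp[Theorem 2.1]{GLPT17}). \emph{Given $p>4$ and $K$, there are $C,\varepsilon_0>0$ with the following property. Let $Y_1,\ldots,Y_n$ be independent vectors in a Euclidean space, with $\E|v^\top Y_i|^p\le K^p$ for all unit $v$, and with $\max_i|Y_i|^2\le2n$ w.h.p. Fix $\eta\in(0,1)$. Then w.h.p., for every $w$ with at most $\eta n$ nonzero coordinates,}
\[
\Big|\sum_{i\ne j}w_iw_jY_i^\top Y_j\Big|\le C\eta^{\varepsilon_0}n|w|^2 .
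\]

\begin{lemma}\label{kernel}
Let Assumption \ref{A1} hold, and let $S\subset\{1,\ldots,n\}$ be deterministic with $\limsup|S|/n<\delta$. There is $c>0$ such that w.h.p.\ $\|w_{S^c}\|_1\ge c\sqrt n|w|$ for all $w\in\ker A$.
\end{lemma}

\noindent\textbf{Proof.}
Put $r:=d-|S|$, which is at least a constant multiple of $n$. Take $\eta$ so small that the constant in Fact B satisfies $C\eta^{\varepsilon_0}n\le r/4$, and let $k:=\lfloor\eta n/2\rfloor$. Split $S$ into a bounded number of blocks $T$ of size at most $k$, with one empty block if $S$ is empty.

Fix a block $T$ and condition on the $X_i$ with $i\in S\setminus T$. Choose, by Gram--Schmidt, an orthogonal projection $\Pi$ of rank $r$ that annihilates these vectors. The vectors $\Pi X_i$, $i\in T\cup S^c$, are conditionally independent and satisfy the moment bound in b). By c), their squared norms are all $r(1+o_P(1))$, uniformly in $\Pi$. By Fact B, w.h.p.
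\[
\tfrac r2|y|^2\le|\Pi Ay|^2\le2r|y|^2
\]
for every $y$ supported on at most $2k$ indices of $T\cup S^c$.

Let $w\in\ker A$. Split $S^c$ into consecutive groups $T_1,T_2,\ldots$ of size $k$, in order of decreasing $|w_i|$. Then $\sum_{j\ge2}|w_{T_j}|\le\|w_{S^c}\|_1/\sqrt k$. Since $\Pi Aw_{T\cup S^c}=0$, we have $|w_{T\cup T_1}|\le2\sum_{j\ge2}|w_{T_j}|$. Hence $|w_{T\cup S^c}|\le3\|w_{S^c}\|_1/\sqrt k$. Summing over the blocks $T$ proves the lemma.\qed

\begin{lemma}\label{range}
Let Assumption \ref{A1} hold and put $\mu(u):=\min(|u|,1)$. There is $c_0>0$ such that w.h.p.\ $\sum_i\mu(v^\top X_i)\ge c_0n$ for all unit vectors $v$.
\end{lemma}

\noindent\textbf{Proof.}
Split the indices into $U$ and $U'$, with $|U|=\lfloor(1+\delta)n/2\rfloor$. For $\alpha\in(0,1)$ put
\[
W:=\frac1n\sum_{i\in U}X_iX_i^\top,\qquad\Phi:=\alpha\tr(W+\alpha)^{-1},\qquad\theta:=\E\Phi/n .
\]
By interlacing, removing one term from $W$ increases $\Phi$ by at most $1$. Thus $\Phi/n-\theta=o_P(1)$ by the Efron--Stein inequality. Let $W_i$ be $W$ without its $i$-th term. By \eqref{Q},
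\[
\beta_i:=n^{-1}X_i^\top(W_i+\alpha)^{-1}X_i=\theta/\alpha+o_P(1).
\]
The Sherman--Morrison formula gives
\[
d\ge\tr W(W+\alpha)^{-1}=\sum_{i\in U}\frac{\beta_i}{1+\beta_i}.
\]
Taking expectations, we obtain $\theta/(\alpha+\theta)\le2\delta/(1+\delta)+o(1)$. Hence $\Phi\le2\alpha n/(1-\delta)$ w.h.p. Condition on values of $(X_i)_{i\in U}$ for which this holds. In the rest of the proof, $C$ does not depend on $\alpha$.

For $T\subset U$ with $|T|\le\alpha n$, let $W_T$ be $W$ without the terms in $T$, and let
\[
B_T:=\{v:|v|=1,\ v^\top W_Tv\le\alpha\}.
\]
We have $\alpha\tr(W_T+\alpha)^{-1}\le\Phi+|T|\le C\alpha n$. For $v\in B_T$ and any $y$,
\[
|v^\top y|^2\le2\alpha\,y^\top(W_T+\alpha)^{-1}y .
\]
Take $y=\sum_{i\in U'}\epsilon_iX_i$ with independent random signs $\epsilon_i$. Symmetrization and contraction then give
\[
\E\sup_{v\in B_T}\Big|\sum_{i\in U'}\big(\mu(v^\top X_i)-\E\mu(v^\top X_i)\big)\Big|\le C\sqrt\alpha\,n .
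\]
By the Paley--Zygmund inequality, $\E\mu(v^\top X_i)\ge a$ for some $a=a(K)>0$. For small $\alpha$, the bounded differences inequality shows that
\[
\sum_{i\in U'}\mu(v^\top X_i)\ge a|U'|/2\quad\text{for all }v\in B_T,
\]
except with probability $e^{-a^2|U'|/8}$. There are at most $(e/\alpha)^{\alpha n}$ sets $T$. For a small fixed $\alpha$, the bound therefore holds w.h.p.\ for all of them.

Now suppose that $|v|=1$ and $\sum_i\mu(v^\top X_i)<\alpha^{3/2}n$. Then $T:=\{i\in U:|v^\top X_i|>\sqrt\alpha\}$ has at most $\alpha n$ elements, and $v\in B_T$. So we may take $c_0:=\min\{\alpha^{3/2},a(1-\delta)/5\}$.\qed\\

\noindent\textbf{Proof of Theorem \ref{main}.}\\
1) Fix $\tau>0$ with $\Delta(\tau)<\delta$. Let $S$ be the set of indices for which $I_i$ is a point. Such an interval has $\E\dist^2(Z,\tau I_i)\ge1$, so $\lim|S|/n<\delta$.

Move each finite endpoint of the other intervals inward by $\gamma>0$. Denote the resulting objects by $\widetilde I$, $\widetilde h$ and $\widetilde\Delta$, and take $\gamma$ so small that $\widetilde\Delta(\tau)<\delta$. Whenever $h(w)$ is finite,
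\begin{equation}\label{shrink}
\widetilde h(w)=h(w)-\gamma\|w_{S^c}\|_1 .
\end{equation}

We first solve the Gaussian system. Let $T:=\{w:|w|=1,\ \widetilde h(w)\le0\}$. For $w\in T$ and $u\in\widetilde I$ we have $g^\top w\le|g-\tau u|$. Hence
\[
\E\sup_{w\in T}g^\top w\le\sqrt{n\widetilde\Delta(\tau)+o(n)} .
\]
By Fact A, w.h.p.\ $|Gw|\ge c\sqrt n$ on $T$. Since $\widetilde h(w)\ge-C\sqrt n|w|$ for all $w$, there is a constant $C_1$ such that w.h.p.
\[
\widetilde h(w)+C_1|Gw|\ge0\quad\text{for all }w .
\]
The left side is the support function of the closed convex set $\widetilde I-\{G^\top t:|t|\le C_1\}$. This set therefore contains $0$.

Take $\psi_i=\frac12\dist^2(\cdot,\widetilde I_i)$. We have just shown that $V(G)\le\lambda C_1^2/2$ w.h.p. By Theorem \ref{univ}, $V(A)\le\lambda C_1^2$ w.h.p., and so
\[
\dist(A^\top\widehat t,\widetilde I)\le C_1\sqrt{2\lambda n}.
\]
Let $w\in\ker A$ satisfy $h(w)\le0$. By \eqref{shrink} and Lemma \ref{kernel},
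\[
0=w^\top A^\top\widehat t\le\widetilde h(w)+C_1\sqrt{2\lambda n}\,|w|\le\big(C_1\sqrt{2\lambda}-\gamma c\big)\sqrt n\,|w| .
\]
The constants $C_1$, $\gamma$ and $c$ do not depend on $\lambda$. Choosing $\lambda$ small gives $w=0$.

\smallskip
\noindent2) Let $b$ be the largest modulus of a finite endpoint of the $J_\ell$. Some $J_\ell$ avoids $0$, so $\dist(0,I)\ge c_2\sqrt n$ for a constant $c_2>0$. Let $\mathcal C$ be the closure of $\bigcup_{\tau>0}\tau I$, a convex cone. It contains $I$ and the product of the recession cones $I_i^\infty$, each of which is $\{0\}$, $(-\infty,0]$ or $[0,\infty)$.

The function $\tau\mapsto\dist(g,\tau I)/\sqrt n$ is $b$-Lipschitz and is at least $c_2\tau-|g|/\sqrt n$. At each $\tau>0$ it converges in probability to $\sqrt{\Delta(\tau)}$. It follows that $\dist^2(g,\mathcal C)/n\to\Delta_*$ in probability. The projection $g_{\mathcal C}$ of $g$ on $\mathcal C$ satisfies $|g_{\mathcal C}|^2=|g|^2-\dist^2(g,\mathcal C)$, so $\E|g_{\mathcal C}|/\sqrt n\to\sqrt{1-\Delta_*}$.

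Choose $c_1>0$ with $\sqrt{1-\Delta_*}+c_1<\sqrt{1-\delta}$. If $|u|=1$ and $\dist(u,\mathcal C)\le c_1$, then $g^\top u\le|g_{\mathcal C}|+c_1|g|$. The range of $G^\top$ has the law of the kernel of an $(n-d)\times n$ Gaussian matrix. By Fact A, w.h.p.\ it contains no such $u$. Thus, w.h.p.,
\begin{equation}\label{escape}
\dist(u,\mathcal C)\ge c_1|u|\quad\text{for all }u\text{ in the range of }G^\top .
\end{equation}

\emph{Solutions of large norm.} Put $\chi(u):=\frac12(1+u)_+^2-\frac12$. Then $\chi(u)\ge u$ for all $u$, and $\chi(u)\le-\mu(u)/2$ for $u\le0$. Let $\varsigma_i$ be $0$, $1$ or $-1$ according as $I_i^\infty$ is $\{0\}$, $(-\infty,0]$ or $[0,\infty)$. For $\gamma\in(0,1]$ take
\[
\psi_i(u):=\tfrac12\dist^2(u,I_i^\infty)+\gamma\chi(\varsigma_iu).
\]
By \eqref{escape}, w.h.p.\ every $u$ in the range of $G^\top$ satisfies
\[
\sum_i\psi_i(u_i)\ge\tfrac12c_1^2|u|^2-\gamma\sqrt n|u|\ge-\frac{\gamma^2n}{2c_1^2}.
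\]
Hence $V(G)\ge-\gamma^2/(2c_1^2)$ w.h.p.

Suppose that $A^\top t\in I$ with $|t|>\varrho\ge b$, and let $v:=t/|t|$. For each $i$, either $v^\top X_i\in I_i^\infty$ or $|v^\top X_i|\le b/\varrho$. In both cases
\[
\psi_i(v^\top X_i)\le-\frac\gamma2\mu(v^\top X_i)+\frac{3b}\varrho .
\]
On the event of Lemma \ref{range}, evaluating $F$ at $v$ gives
\[
V(A)\le-\frac{\gamma c_0}2+\frac{3b}\varrho+\frac\lambda2 .
\]
Choose $\gamma$ with $\gamma^2/(2c_1^2)\le\gamma c_0/8$, then $\varrho$ with $3b/\varrho\le\gamma c_0/8$, and $\lambda:=\gamma c_0/4$. We obtain $V(A)\le-\gamma c_0/4$, while $V(G)\ge-\gamma c_0/8$. By Theorem \ref{univ}, w.h.p.\ there is no solution with $|t|>\varrho$.

\emph{Solutions of bounded norm.} Now take $\psi_i=\frac12\dist^2(\cdot,I_i)$. By \eqref{escape}, every $u$ in the range of $G^\top$ satisfies
\[
\dist(u,I)\ge\max\{c_1|u|,\ c_2\sqrt n-|u|\}\ge c_3\sqrt n,\qquad c_3:=\frac{c_1c_2}{1+c_1}.
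\]
So $V(G)\ge c_3^2/2$ w.h.p., whatever the value of $\lambda$. A solution with $|t|\le\varrho$ would give $V(A)\le\lambda\varrho^2/2$. Taking $\lambda:=c_3^2/(2\varrho^2)$ in Theorem \ref{univ} excludes this w.h.p.

Thus, w.h.p., the range of $A^\top$ is disjoint from $I$. Disjoint polyhedra can be strongly separated \citep[Corollary 19.3.3]{Ro70}. A separating vector $w$ is orthogonal to the range of $A^\top$ and, with the appropriate sign, satisfies $h(w)<0$.\qed\\

\noindent\textbf{Proof of Corollary \ref{DT}.}
Changing the signs of some columns preserves Assumption \ref{A1}, so we may assume $x\ge0$ in part 1. Parts 1 and 2 are then Theorem \ref{main} for the first two lines of Table \ref{tab}.

For the third line, $\Delta(\tau)=\E(Z+\tau)_+^2$, whose infimum is $1/2$. Here $h(w)=-\sum_iw_i$ if $w\ge0$, and $h(w)=+\infty$ otherwise. So $h$ takes a negative value on $\ker A$ exactly when the convex hull contains the origin. This gives part 3.\qed\\

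\noindent\textbf{Proof of Proposition \ref{examples}.}\\
1) Condition b) is Borell's moment inequality for log-concave variables. If $\Pi$ has rank $r\ge1$, then $\Pi X_i$ is isotropic and log-concave in dimension $r$. By \citet[Theorem 1.1]{GM11}, for all $x\ge0$,
\[
\PP\big(\big||\Pi X_i|-\sqrt r\big|\ge x\sqrt r\big)\le C\exp\big(-c\sqrt r\min(x^3,x)\big).
\]
For $x=\varepsilon\sqrt{d/r}$ with $\varepsilon\le1$, the bound is at most $C\exp(-c\varepsilon^3\sqrt d)$. Outside this event, $\big||\Pi X_i|^2-r\big|\le3\varepsilon d$. This proves c).

\smallskip
\noindent2) Rosenthal's inequality gives b). By \citet[Lemma B.26]{BS10},
\[
\E\big||\Pi X_i|^2-\rank\Pi\big|^{p/2}\le Cd^{p/4}.
\]
The probability in c) is therefore $O(n^{-p/4})$.

\smallskip
\noindent3) For $p=8$, the two moments used in part 2 are expectations of polynomials of degree $8$. They take the same values as for independent signs.

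\smallskip
\noindent4) On $\{1,\ldots,q\}^m$, hypercontractivity bounds the $L^r$ norm of a function of degree at most $2k$ by $C(q,k,r)$ times its $L^2$ norm \citep[Chapter 10]{OD14}. This gives b).

Let $X=\phi(Y)$, and let $e_j$ be the change in $X$ when the $j$-th coordinate of $Y$ is resampled. The vector $e_j$ is supported on the set $\Lambda_j$ of features involving that coordinate. The features are bounded and $|\Lambda_j|\le kD/m$, so $|e_j|^2\le CD/m$. The change in $|\Pi X|^2$ is $2e_j^\top\Pi X+|\Pi e_j|^2$. Each feature belongs to at most $k$ of the sets $\Lambda_j$, so
\[
\sum_j(e_j^\top\Pi X)^2\le\frac{CD}m\sum_j|(\Pi X)_{\Lambda_j}|^2\le\frac{CD^2}m,\qquad\sum_j|e_j|^4\le\frac{CD^2}m .
\]
By the Efron--Stein inequality, $|\Pi X|^2$ has variance at most $CD^2/m$. It has degree at most $2k$. Hypercontractivity with $r=2k+2$ therefore bounds the probability in c) by $O(m^{-k-1})=o(1/D)$.\qed\\

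\noindent\textbf{Proof of Corollary \ref{kwise}.}
A law is balanced $k$-wise independent exactly when $\phi$ has mean zero under it. So the points $Y_i$ support such a law exactly when the convex hull of the $\phi(Y_i)$ contains the origin. This event is increasing in $n$, so we may assume that $\varepsilon<1$ and $n/D\to2\pm\varepsilon$. The result then follows from part 4 of Proposition \ref{examples} and part 3 of Corollary \ref{DT}.\qed

\end{document}
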